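\documentclass[centertags,leqno]{article}

\usepackage{amsmath,amssymb,latexsym,theorem}

\theoremstyle{plain}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{prop}[thm]{Proposition}}
{\theorembodyfont{\rmfamily}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rem}[thm]{Remark}
  \newtheorem{exa}[thm]{Example}}

\newcommand{\proof}{{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill} $\Box$ \vspace{1ex}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\olog}{\Omega^{\rm\scriptscriptstyle log}}
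\newcommand{\diff}{{\rm d}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\title{A short proof of the correspondence between\\
  indigenous bundles and deformation data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bouw and Wewers which matches
  deformation data with active nilpotent indigenous bundles. Over the function
  field the correspondence is linear algebra, and the passage to the curve is
  one computation with a second order equation. The proof works for an
  arbitrary set of marked points. It also classifies two kinds of bundles
  which the original statement overlooks.

\vspace{1ex}
\noindent {\sl\small Mathematics Subject Classification} (2020): Primary
14H60, 14G17.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Bouw
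and Wewers in \cite{BW} (Theorem 4.11; all references are to the arXiv
version). The theorem concerns two kinds of objects on a curve $X$ in odd
characteristic $p$. A deformation datum is a logarithmic eigendifferential
$\omega$ on a cyclic cover $Z\to X$ whose degree divides $p-1$. Such data
describe the bad reduction of Galois covers. An indigenous bundle is a flat
bundle of rank two with a line subbundle whose Kodaira--Spencer map is an
isomorphism. The theorem matches deformation data with indigenous bundles of
nonzero nilpotent $p$-curvature, and computes the zeros of the $p$-curvature
from the divisor of $\omega$.

The correspondence has its roots in work of Ihara \cite{Ihara} and Mochizuki
\cite{Mochizuki1}, \cite{Mochizuki2}. The proof in \cite{BW} first normalizes
the bundle and identifies the kernel of its $p$-curvature. It then studies the
poles of a canonical section, and treats logarithmic and toric monodromy in
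turn. In the other direction, it builds a bundle away from the supersingular
points, extends it across them, and checks the Kodaira--Spencer condition and
the uniqueness of the extension. Bouw \cite{Bouw} has reworked the case
$X=\PP^1$ in terms of polynomial solutions of Fuchsian equations, relying in
part on \cite{BW}. Hoshi \cite{Hoshi1}, \cite{Hoshi2} describes nilpotent
admissible bundles by means of the Cartier operator, and Wakabayashi \cite{Wak}
proves an analogue for vanishing $p$-curvature and exact differentials.

We start from the standard remark that an indigenous bundle is generated by
its line subbundle and the first derivatives of that subbundle. Once the
generic fibre is known, the bundle is therefore given by a divisor $A$, and
the Kodaira--Spencer condition holds by construction. The only question left
is for which $A$ the connection has no forbidden poles. One formula,
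\eqref{PQeq} below, gives a necessary and sufficient condition, so it proves
both directions of the correspondence at once. We need no normalization, no
extension of bundles and no analysis of the monodromy. The only results we
quote are the linearity properties of the $p$-curvature and Cartier's
criterion for a differential to be logarithmic.

Several ingredients come from earlier work. The map from bundles to
deformation data is, up to a constant, Mochizuki's square Hasse invariant
(\cite{Mochizuki1}, Chapter II, \S 2). Equation \eqref{Cartiereq} and the
normal form \eqref{normaleq} appear in \cite{BW}, \S 4; we reprove them. That
the vanishing of a residue makes a second order equation regular at a
supersingular point is used in \cite{Bouw}, \S 2.2, where the idea is credited
to Beukers \cite{Beukers} and Ihara \cite{Ihara}. Our contribution is to
replace the rest of the proof by Proposition \ref{latticeprop}.

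In \S \ref{indisec} we recall the definitions, and in \S \ref{genericsec} we
treat the generic fibre. In \S \ref{corrsec} we classify all active nilpotent
indigenous bundles on an arbitrary hyperbolic marked curve (Theorem
\ref{mainthm}). In \S \ref{singsec} we recover the formulation of \cite{BW} by
marking exactly the singular points of $\omega$. That formulation needs a small
correction. The construction of \cite{BW} has all the local properties claimed
for it, but it misses the bundles with a superfluous marked point and those
whose $p$-curvature vanishes at a supersingular point. Both kinds exist
(Example \ref{exa}), and Theorem \ref{mainthm} covers them.


\section{Indigenous bundles and their $p$-curvature}\label{indisec}

\subsection{}\label{notationsec}

Let $k$ be an algebraically closed field of characteristic $p>2$. Let $X/k$ be
a connected smooth projective curve, with genus $g$ and function field $K$. We
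choose a finite set $\Sigma\subset X$ of {\sl marked points} with
$2g-2+|\Sigma|>0$ and put $\olog=\Omega_{X/k}(\Sigma)$. Congruences between
numbers are modulo $p$, and $\NN=\{0,1,2,\ldots\}$.

A {\sl coordinate} is an element $t\in K$ with $\diff t\neq0$. We write
$D=\diff/\diff t$, so that $D^p=0$. A prime denotes $D$ on functions and
$\nabla(D)$ on sections of a bundle with connection $\nabla$. When we work at a
point $x$, the coordinate $t$ is a local parameter at $x$. We then put
$\partial=t^\delta D$, where $\delta=1$ if $x$ is marked and $\delta=0$ if not.

A {\sl flat bundle} on $(X,\Sigma)$ is a vector bundle $\E$ with a connection
$\nabla:\E\to\E\otimes\olog$. Two flat bundles are {\sl equivalent} if one is
isomorphic to the twist of the other by a flat line bundle.

\begin{defn}
  A flat bundle $\E$ of rank two is {\sl indigenous} if it has a line
  subbundle $\F$, the {\sl Hodge line}, for which the Kodaira--Spencer map
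  $\F\to(\E/\F)\otimes\olog$ induced by $\nabla$ is an isomorphism.
  Equivalently, for every point $x$ and a generator $f$ of $\F_x$ we have
  \begin{equation}\label{basiseq}
     \E_x=\OO_{X,x}\,f\;\oplus\;\OO_{X,x}\,\nabla(\partial)f.
  \end{equation}
\end{defn}

In \cite{BW} the residue of $\nabla$ at a marked point is also required to be
nonzero. By \eqref{basiseq} this is automatic. The Hodge line is unique:
since $\deg\F-\deg\E/\F=\deg\olog>0$, a second one has the same degree as $\F$
and so maps to zero in $\E/\F$. For a flat line bundle $\LL$, the twist
$\E\otimes\LL$ is indigenous with Hodge line $\F\otimes\LL$.

\subsection{}\label{Hassesec}

Let $F\subset E$ be the generic fibres of $\F\subset\E$. For a $k$-derivation
$\theta$ of $K$, the {\sl $p$-curvature}
$\Psi(\theta)=\nabla(\theta)^p-\nabla(\theta^p)$ is a $K$-linear endomorphism
of $E$, and $\Psi(c\theta)=c^p\Psi(\theta)$ for $c\in K$ (\cite{Katz}, \S 5).
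Given a coordinate, we write
\[
    \psi=\Psi(D)=\nabla(D)^p.
\]

\begin{defn}
  The indigenous bundle $\E$ is {\sl active} if $\psi\neq0$, and {\sl
  nilpotent} if $\psi^2=0$. Suppose that it is both, and let $\M$ be the line
  subbundle $\E\cap\ker\psi$.
  \begin{enumerate}
  \item[(i)] We denote by $n_x$ the order of vanishing of the endomorphism
    $\Psi(\partial)=t^{p\delta}\psi$ of $\E_x$. The point $x$ is a {\sl spike}
    if $n_x>0$.
  \item[(ii)] The point $x$ is {\sl supersingular} if $\F$ and $\M$ have the
    same fibre at $x$.
  \end{enumerate}
\end{defn}

The supersingular points are the zeros of $\F\to\E/\M$, so (ii) agrees with
\cite{BW}, Definition 3.5.

The maps $F\to E/F$ given by $f\mapsto\psi f$ and $f\mapsto f'$ are both
$K$-linear, and the second is bijective. Hence there is a unique $h\in K$ with
\[
     \psi f+hf'\in F\qquad\text{for all }f\in F.
\]
Replacing $D$ by $cD$ multiplies $h$ by $c^{p-1}$. Therefore the {\sl Hasse
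invariant}
\[
     H_\E:=h\,(\diff t)^{\otimes(p-1)}
\]
does not depend on $t$. It depends only on the equivalence class of $\E$,
because a twist adds scalars to $\nabla(D)$ and to $\psi$.


\section{Deformation data and the generic fibre}\label{genericsec}

\subsection{}

We first express a deformation datum by one rational function on $X$.

\begin{defn}
  A {\sl deformation datum} $(Z,\omega)$ consists of a tame Galois cover
  $Z\to X$ of connected smooth curves and a nonzero logarithmic differential
  $\omega=\diff u/u$, $u\in k(Z)^\times$, on which the Galois group acts by an
  injective character with values in $\FF_p^\times$. Two data are {\sl
  equivalent} if an isomorphism over $X$ matches their differentials up to a
  factor in $\FF_p^\times$. For $x\in X$ and a point $y\in Z$ above $x$ with
  ramification index $m_x$, we put
  \[
     \sigma_x=\frac{\ord_y\omega+1}{m_x},\qquad \nu_x=(p-1)(\sigma_x-1).
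  \]
\end{defn}

\begin{lem}\label{ddlem}
  Let $t$ be a coordinate. The rule
  $\omega^{\otimes(p-1)}=v^{-1}(\diff t)^{\otimes(p-1)}$ identifies the
  equivalence classes of deformation data with the solutions $v\in K$ of
  \begin{equation}\label{Cartiereq}
      D^{p-1}v=-1.
  \end{equation}
  If $t$ is a local parameter at $x$, then $\ord_xv=-\nu_x$.
\end{lem}

\proof Write $\omega=z\,\diff t$. The condition on the Galois action says that
$v=z^{1-p}$ lies in $K$ and that $k(Z)=K(z)$. By Kummer theory every
$v\in K^\times$ comes from such a pair $(Z,z)$, which is unique up to
isomorphism and a factor in $\FF_p^\times$. Cartier's criterion (\cite{GS},
\S 9.2) states that $z\,\diff t$ is logarithmic if and only if
$D^{p-1}z=-z^p$. Division by $z^p$ turns this into \eqref{Cartiereq}. The last
claim follows from $\ord_yz=-m_x\ord_x(v)/(p-1)$ and $\ord_y\diff t=m_x-1$.
\Endproof

Expand $v=\sum_jc_jt^j$ at $x$. We have $D^{p-1}t^j=-t^{j-p+1}$ if
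$j\equiv-1$, and $D^{p-1}t^j=0$ otherwise. So \eqref{Cartiereq} says that
\begin{equation}\label{coeffeq}
    c_{p-1}=1,\qquad c_j=0\quad\text{for all other }j\equiv-1.
\end{equation}
In particular, $\nu_x\geq1-p$.

\subsection{}

By a {\sl triple} $(E,\nabla,F)$ we mean a two-dimensional $K$-vector space
$E$, a connection $\nabla$ on $E$ with $\psi\neq0$ and $\psi^2=0$, and a line
$F\subset E$ which is not preserved by $\nabla$. The generic fibre of an active
nilpotent indigenous bundle is a triple, and the definition of the Hasse
invariant $H$ applies to every triple.

\begin{prop}\label{genericprop}
  The equation $H=\omega^{\otimes(p-1)}$ defines a bijection between
  isomorphism classes of triples and equivalence classes of deformation data.
  Moreover, $F$ contains a vector $e$ such that, for every coordinate $t$, the
  vectors $e$ and $\eta=-\psi e$ form a basis of $E$ with
  \begin{equation}\label{normaleq}
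      e'=v\,\eta,\qquad \eta'=0.
  \end{equation}
  Here $v$ is the function of Lemma \ref{ddlem}.
\end{prop}

\proof Fix a triple and a coordinate. The line $M=\ker\psi={\rm im}\,\psi$ is
preserved by $\nabla(D)$. Hence $M\neq F$, and $\psi:F\to M$ is bijective. The
operator $\nabla(D)$ is nilpotent on $M$, so it kills some $\eta\neq0$ in $M$.
Define $e\in F$ by $\psi e=-\eta$. Then $\psi e'=-\eta'=0$, so $e'=v\eta$ for
some $v\in K$. Now
\[
    -\eta=\nabla(D)^pe=(D^{p-1}v)\,\eta.
\]
Thus $v$ satisfies \eqref{Cartiereq}, and $\psi e=-v^{-1}e'$ shows that
$h=v^{-1}$. So $H$ comes from a deformation datum, and it determines the triple
by \eqref{normaleq}.

Conversely, let $v$ satisfy \eqref{Cartiereq}. Then \eqref{normaleq} defines a
connection on $Ke\oplus K\eta$ with $\psi e=-\eta$ and $\psi\eta=0$. Together
with $F=Ke$ this is a triple with $h=v^{-1}$.

Finally, if we replace $D$ by $cD$ and keep $e$, then $\eta$ and $v$ become
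$c^p\eta$ and $c^{1-p}v$, and \eqref{normaleq} remains true.
\Endproof


\section{The correspondence}\label{corrsec}

\subsection{}\label{latticesec}

Fix a deformation datum $(Z,\omega)$, its triple $(E,\nabla,F)$, and a vector
$e$ as in Proposition \ref{genericprop}. Let $A=\sum_xa_x\cdot x$ be a divisor
on $X$. We define $\E_A\subset E$ as the $\OO_X$-module generated by
$\OO_X(-A)\,e$ and its first derivatives along vector fields that vanish on
$\Sigma$. By the Leibniz rule this is a vector bundle of rank two, whose stalk
at $x$ is the right hand side of \eqref{basiseq} with $f=t^{a_x}e$.

If $\nabla\E_A\subset\E_A\otimes\olog$, then $\E_A$ is by construction an
active nilpotent indigenous bundle with Hasse invariant
$\omega^{\otimes(p-1)}$. Every such bundle $\E$ arises in this way. Indeed,
Proposition \ref{genericprop} identifies its generic fibre with
$(E,\nabla,F)$. Its Hodge line is then $\OO_X(-A)\,e$ for some $A$, and
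\eqref{basiseq} gives $\E=\E_A$.

\begin{prop}\label{latticeprop}
  \begin{enumerate}
  \item[(i)] We have $\nabla\E_A\subset\E_A\otimes\olog$ if and only if every
    unmarked point $x$ is of one of the types
    \[
      \text{\rm(a)}\quad a_x\equiv0,\ \ \nu_x\in p\NN,\qquad\qquad
      \text{\rm(b)}\quad a_x\equiv1,\ \ \nu_x\in2+p\NN.
    \]
  \item[(ii)] In this case the supersingular points of $\E_A$ are the unmarked
    points of type {\rm(b)}. We have $n_x=\nu_x+p-1$ at a marked point,
    $n_x=\nu_x$ for type {\rm(a)}, and $n_x=\nu_x-2$ for type {\rm(b)}.
  \end{enumerate}
\end{prop}

\proof Fix $x$ and write $a=a_x$, $\nu=\nu_x$ and $v=t^{-\nu}w$, where $w$ is
a unit at $x$. By \eqref{normaleq},
\begin{gather*}
   f=t^ae,\qquad f'=at^{a-1}e+t^av\,\eta,\\
   f''=a(a-1)t^{a-2}e+(2at^{a-1}v+t^av')\,\eta.
\end{gather*}
Comparing first the coefficients of $\eta$ and then those of $e$, we find
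\begin{equation}\label{PQeq}
   f''=Pf'+Qf,\qquad P=\frac{2a-\nu}{t}+\frac{w'}{w},\qquad
   Q=\frac{a(a-1)}{t^2}-\frac{aP}{t}.
\end{equation}

The inclusion in (i) holds at $x$ if and only if $\nabla(\partial)^2f$ is an
$\OO_{X,x}$-linear combination of $f$ and $\nabla(\partial)f$. At a marked
point this is always so, because
\[
    \nabla(\partial)^2f=(1+tP)\,\nabla(\partial)f+t^2Q\,f.
\]
At an unmarked point it means that $P$ and $Q$ are regular. Now $P$ is regular
if and only if $\nu\equiv2a$. Granted this, $Q$ is regular if and only if
either $a\equiv0$, or $a\equiv1$ and $w'(x)=0$. Recall that $\nu\geq1-p$. So
the first alternative is (a). In the second we have $\nu\equiv2$, and
\eqref{coeffeq} shows that $w'(x)=c_{1-\nu}$ vanishes exactly when
$\nu\neq2-p$. This is (b), and (i) is proved.

Suppose that $x$ is marked or of type (a). Then $t^ae$ and
$t^{a+\delta}v\eta$ form a basis of the stalk. The first vector generates
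$\F_x$ and the second $\M_x$, so $x$ is not supersingular. The map
$t^{p\delta}\psi$ kills the second vector, and sends the first to
$-t^{(p-1)\delta}v^{-1}$ times the second. Hence $n_x=\nu+(p-1)\delta$.

Suppose that $x$ is of type (b). Then $f'$ and $tf'-f=t^{a+1}v\eta$ form a
basis of the stalk. The second vector generates $\M_x$ and equals $-f$ in the
fibre, so $x$ is supersingular. Moreover, $\psi f'=-t^{a-1}\eta$ is
$-t^{-2}v^{-1}$ times the second vector. Hence $n_x=\nu-2$.
\Endproof

\subsection{}

The two propositions give the classification.

\begin{thm}\label{mainthm}
  The equation $H_\E=\omega^{\otimes(p-1)}$ defines a bijection between the
  equivalence classes of active nilpotent indigenous bundles $\E$ on
  $(X,\Sigma)$ and the equivalence classes of deformation data $(Z,\omega)$ on
  $X$ such that
  \begin{equation}\label{condeq}
     \nu_x\in p\NN\,\cup\,(2+p\NN)\qquad\text{for all }x\notin\Sigma.
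  \end{equation}
  The supersingular points of $\E$ are the unmarked points with
  $\nu_x\equiv2$, and
  \begin{equation}\label{nxeq}
     n_x=\begin{cases}
       (p-1)\sigma_x        &\text{if $x$ is marked,}\\
       (p-1)\sigma_x-(p+1)  &\text{if $x$ is supersingular,}\\
       (p-1)(\sigma_x-1)    &\text{otherwise.}
     \end{cases}
  \end{equation}
\end{thm}

\proof By \S \ref{Hassesec} and Proposition \ref{genericprop}, a class of
bundles determines a class of deformation data. By \S \ref{latticesec}, the
bundles which give $(Z,\omega)$ are the $\E_A$ with $A$ as in Proposition
\ref{latticeprop} (i). If such an $A$ exists, then \eqref{condeq} holds. If
\eqref{condeq} holds, we may take for $A$ the sum of the finitely many unmarked
points with $\nu_x\equiv2$.

Let $A$ and $A-B$ be two such divisors. As $p\neq2$, the type of an unmarked
point is determined by $\nu_x$, so the multiplicities of $B$ outside $\Sigma$
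are divisible by $p$. Hence $(\OO_X(B),\diff)$ is a flat line bundle. The twist
$\E_A\otimes\OO_X(B)\subset E$ is indigenous with Hodge line $\OO_X(B-A)\,e$,
so it equals $\E_{A-B}$. Thus $\E_A$ and $\E_{A-B}$ are equivalent. The
remaining claims restate Proposition \ref{latticeprop} (ii).
\Endproof

\begin{rem}
  The local monodromy can now be read off. Let $x$ be marked; after a twist we
  have $a_x=0$. In the basis $e$, $tv\eta$ the residue of $\nabla$ is
  triangular and not scalar, with eigenvalues $0$ and
  $1-\nu_x\equiv\sigma_x\equiv-n_x$. By \eqref{coeffeq} these coincide only if
  $\nu_x=1-p$. So the residue is nilpotent if $\sigma_x=0$, and semisimple
  otherwise.
\end{rem}


\section{Marked points and singular points}\label{singsec}

\subsection{}

In \cite{BW} the marked points vary with the deformation datum. A point $x$ is
called {\sl supersingular} for $(Z,\omega)$ if $\sigma_x=(p+1)/(p-1)$, that is,
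if $\nu_x=2$. It is called {\sl singular} if it is not supersingular and
$\sigma_x\not\equiv1$, that is, if $\nu_x\neq2$ and $\nu_x\not\equiv0$. Let
$\Sigma_\omega$ be the set of singular points. Since $\nu_x\geq1-p$, condition
\eqref{condeq} holds for $\Sigma=\Sigma_\omega$. For the same reason
$\omega^{\otimes(p-1)}$ is a regular section of
$\Omega_{X/k}(\Sigma_\omega)^{\otimes(p-1)}$, so that
$2g-2+|\Sigma_\omega|\geq0$. The data for which equality holds are called {\sl
trivial}, and are excluded in \cite{BW}.

\begin{defn}\label{welldef}
  An active nilpotent indigenous bundle is {\sl well marked} if no
  supersingular point is a spike, and no marked point has $n_x\equiv-1$ or
  $n_x=p+1$.
\end{defn}

\begin{cor}\label{BWcor}
  An active nilpotent indigenous bundle $\E$ on $(X,\Sigma)$, with deformation
  datum $(Z,\omega)$, is well marked if and only if $\Sigma=\Sigma_\omega$. As
  $\Sigma$ varies, the equivalence classes of well marked bundles correspond
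  bijectively to the equivalence classes of all nontrivial deformation data.
  Under this bijection:
  \begin{enumerate}
  \item[(i)] $\E$ and $(Z,\omega)$ have the same supersingular points, and
    $n_x=0$ there;
  \item[(ii)] $x$ is marked if and only if it is singular, and then
    $n_x=(p-1)\sigma_x$;
  \item[(iii)] $n_x=(p-1)(\sigma_x-1)$ at all other points, so that $x$ is an
    unmarked spike if and only if $\sigma_x\equiv1$ and $\sigma_x\neq1$.
  \end{enumerate}
\end{cor}

\proof By Theorem \ref{mainthm}, an unmarked point is singular exactly when it
is a supersingular spike of $\E$. At a marked point we have $n_x=\nu_x+p-1$, so
it fails to be singular exactly when $n_x\equiv-1$ or $n_x=p+1$. This proves
the first claim. The rest is Theorem \ref{mainthm} with
$\Sigma=\Sigma_\omega$.
\Endproof

The bundle attached to $(Z,\omega)$ in \cite{BW}, \S 4.3, has marked points
$\Sigma_\omega$, and its generic fibre is \eqref{normaleq} with $F=Ke$. Hence
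the bijection of Corollary \ref{BWcor} is the one constructed there, and the
corollary is Theorem 4.11 of \cite{BW} with the words `well marked' added.

\subsection{}

These words cannot be omitted. They are forced by assertion (ii), and neither
condition of Definition \ref{welldef} is automatic.

\begin{exa}\label{exa}
  Let $X=\PP^1$ with its standard coordinate $t$, and put
  \[
      v=t^{p-1}+t^{-p-2}=t^{-p-2}w,\qquad w=1+t^{2p+1}.
  \]
  This function satisfies \eqref{Cartiereq}, so it defines a deformation datum.
  We have $\nu_0=p+2$, so $0$ is a singular point. Let $\Sigma$ consist of
  $\infty$ and the zeros of $w$, and let $A$ be the point $0$ with multiplicity
  one. Then $\E_A$ is an active nilpotent indigenous bundle on $(X,\Sigma)$,
  although $0$ is not marked. Explicitly, $f=te$ satisfies
  \[
     f''=\frac{t^{2p-1}}{w}\,(tf'-f),\qquad
     \psi f'=-\frac{t^p}{w}\,(tf'-f),\qquad \psi(tf'-f)=0.
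  \]
  So the connection is regular at $0$, and $0$ is both a supersingular point
  and a spike of order $p$. This contradicts Proposition 3.6 (iv) of \cite{BW}.

  The same datum also gives a bundle on $(X,\Sigma\cup\{0,1\})$. There the
  marked point $1$ has $\sigma_1=1$ and $n_1=p-1$, and it is not singular.
\end{exa}


\begin{thebibliography}{99}

\bibitem{Beukers} F.~Beukers, On Dwork's accessory parameter problem, {\sl
  Math.\ Z.} {\bf 241} (2002), 425--444.

\bibitem{Bouw} I.~I.~Bouw, The accessory parameter problem in positive
  characteristic, arXiv:0705.0458 (2007).

\bibitem{BW} I.~I.~Bouw and S.~Wewers, Indigenous bundles with nilpotent
  $p$-curvature, arXiv:math/0505275 (2005).

\bibitem{GS} P.~Gille and T.~Szamuely, {\sl Central simple algebras and Galois
  cohomology}, Cambridge University Press, 2006.

\bibitem{Hoshi1} Y.~Hoshi, Nilpotent admissible indigenous bundles via Cartier
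  operators in characteristic three, {\sl Kodai Math.\ J.} {\bf 38} (2015).

\bibitem{Hoshi2} Y.~Hoshi, On the supersingular divisors of nilpotent
  admissible indigenous bundles, {\sl Kodai Math.\ J.} {\bf 42} (2019).

\bibitem{Ihara} Y.~Ihara, On the differentials associated to congruence
  relations and the Schwarzian equations defining uniformizations, {\sl J.\
  Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.} {\bf 21} (1974), 309--332.

\bibitem{Katz} N.~M.~Katz, Nilpotent connections and the monodromy theorem:
  applications of a result of Turrittin, {\sl Publ.\ Math.\ IH\'ES} {\bf 39}
  (1970), 175--232.

\bibitem{Mochizuki1} S.~Mochizuki, A theory of ordinary $p$-adic curves, {\sl
  Publ.\ RIMS} {\bf 32} (1996), 957--1151.

\bibitem{Mochizuki2} S.~Mochizuki, {\sl Foundations of $p$-adic Teichm\"uller
  theory}, AMS/IP Studies in Advanced Mathematics 11, 1999.

\bibitem{Wak} Y.~Wakabayashi, Moduli of Tango structures and dormant Miura
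  opers, arXiv:1709.04241 (2017).

\end{thebibliography}

\end{document}
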